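\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{An elementary approach to the distribution of $L(1,\chi_d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent In what follows $d\ne1$ is a fundamental discriminant, $\chi_d=(\frac d\cdot)$ is its Kronecker symbol, and $\D$ is the set of such $d$ with $|d|\le x$, where $x$ is large. We write $\log_2$ for $\log\log$, and likewise for higher iterates. Granville and Soundararajan \cite{GS} proved that very large and very small values of $L(1,\chi_d)$ occur in $\D$ as often as a random Euler product predicts. Our purpose is to give a short proof of their theorem. The proof uses nothing about zeros of $L$-functions, and the only cancellation it needs in character sums comes from periodicity. It also gives unconditionally the part of the theorem for which \cite{GS} assumes the Generalized Riemann Hypothesis (GRH).

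Let us first recall the background. Chowla and Erd\H os \cite{CE} found that $L(1,\chi_d)$ has a limiting distribution, and Elliott obtained quantitative versions of this (see \cite[Chapter 22]{E}). Montgomery and Vaughan \cite{MV} showed that the tails of the random model decay double exponentially, and were led to several conjectures on extreme values. The model of \cite{GS} is
\[
L(1,X)=\prod_p\Big(1-\frac{X(p)}p\Big)^{-1},\qquad
\PP(X(p)=1)=\PP(X(p)=-1)=\frac p{2(p+1)},\quad \PP(X(p)=0)=\frac1{p+1},
\]
with the $X(p)$ independent. For $\tau>0$ put
\[
\Phi(\tau)=\PP\big(L(1,X)>e^\gamma\tau\big),\qquad
\Psi(\tau)=\PP\Big(L(1,X)<\frac{\zeta(2)}{e^\gamma\tau}\Big),
\]
and let $\Phi_x(\tau)$ and $\Psi_x(\tau)$ be the proportions of $d\in\D$ for which $L(1,\chi_d)$ satisfies the same inequalities. (Allowing equality changes nothing below.) Theorem 1 of \cite{GS} asserts that
\begin{align}
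\Phi_x(\tau)&=\Phi(\tau)\big(1+O((\log x)^{-5}+e^{\tau-R(x)})\big)&&\text{for }\tau\le R(x),\label{gs1}\\
\Phi_x(\tau)&=\Phi(\tau)(\log x)^{O(1)}&&\text{for }\tau\le R(x)+\log_3x,\label{gs2}
\end{align}
and the same for $\Psi$. Here $R(x)=\log_2x-2\log_3x+\log_4x-20$, which may be raised to $\log_2x-\log_3x-20$ on GRH. We shall prove the following.

\begin{theorem}\label{T1}
Uniformly for $0<\tau\le\log_2x-15$ we have
\[
\frac{\Phi_x(\tau)}{\Phi(\tau)}=1+O\Big(\frac{e^\tau}{\log x}\Big)
\qquad\text{and}\qquad
\frac12\le\frac{\Phi_x(\tau)}{\Phi(\tau)}\le\frac32 .
\]
The same estimates hold for $\Psi_x(\tau)/\Psi(\tau)$.
\end{theorem}

Both choices of $R(x)$ satisfy $R(x)+\log_3x\le\log_2x-20$. So Theorem \ref{T1} contains \eqref{gs1} and \eqref{gs2} for both choices, with no hypothesis.

The proof in \cite{GS} rests on a zero-density theorem, on the estimate of Graham and Ringrose \cite{GR} for characters to smooth moduli (or on GRH), and on a saddle-point analysis of $\Phi$. Recently Dong and Wang \cite{DW} obtained the relative error $O(e^\tau/(\log x\log_3x))$ for $\tau\le\log_2x+\log_4x-12$, and more on GRH. They use the same arithmetic results, together with a weighted Taylor expansion over many blocks of primes and the extremal functions of Graham and Vaaler. Their theorem is stronger than Theorem \ref{T1}, and what we offer is a simpler proof. We do not reach their range, nor the similar range in which \cite[Theorem 4]{GS} estimates $\log\Phi_x(\tau)$.

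Like these authors, we pass through complex moments.

\begin{theorem}\label{T2}
There is a set $\G\subset\D$, omitting a proportion $O(\exp(-\log x/(500\log_2x)))$ of $\D$, on which $\log L(1,\chi_d)\ll\log_3x$, and such that uniformly for complex $|s|\le(\log x)/1000$
\[
\frac1{|\D|}\sum_{d\in\G}L(1,\chi_d)^s=\E\big(L(1,X)^s\big)+O\Big(\frac{\E(L(1,X)^{\operatorname{Re}s})}{(\log x)^4}\Big).
\]
\end{theorem}

There are three simplifications. First, to shorten the Euler product we do not take logarithms. We write its tail as a sum over integers free of small prime factors, and on such integers even high divisor functions are small. A crude mean value estimate then does the work of the zero-density theorem (Lemma \ref{short}). Secondly, the pointwise inequality \eqref{key} discards the bad discriminants and truncates the exponential series in a single step. After this only moduli below $x^{1/4}$ occur, and for these periodicity is enough. Thirdly, we never evaluate $\Phi$, the moments or the saddle point asymptotically. An upper bound for the saddle point suffices, and Markov's inequality provides one.

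Several ideas are borrowed. Raising a Dirichlet polynomial to a power to suit a mean value theorem goes back to Linnik, and high moments of character sums over integers without small prime factors were used by Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK}. Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} computed complex moments by Taylor expansion on the set where a prime sum is small. The small primes are left unexpanded in \cite{DW}, and Dong, Feng and Wang \cite{DFW} discuss a single Taylor cutoff under GRH. Inequality \eqref{key} is in the spirit of the truncated exponentials of Radziwi\l\l\ and Soundararajan \cite{RS} and of the sandwiching polynomials of \cite{DGJSV}. Our passage from moments to tails, by Cram\'er's tilting and Esseen's inequality, is the one Mine \cite{M} used for cusp forms. The local limit argument in Section 3 is the standard one, as in \cite[\S9]{DFW}. The results we quote are the prime number theorem, Khintchine's inequality, Lyapunov's central limit theorem and Esseen's inequality.

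With the help of Gauss sums we also recover the first conjecture of Montgomery and Vaughan, which was settled in \cite{GS} by means of \cite{GR}.

\begin{corollary}
There are constants $C>c>0$ such that the proportion of $d\in\D$ with $L(1,\chi_d)\ge e^\gamma\log_2|d|$ lies between $\exp(-C\log x/\log_2x)$ and $\exp(-c\log x/\log_2x)$. The same is true of the proportion with $L(1,\chi_d)\le\zeta(2)/(e^\gamma\log_2|d|)$.
\end{corollary}

\section{Two preparatory lemmas}

\noindent Our first lemma comes from the periodicity of $(\frac dn)$ in $d$, and our second from its periodicity in $n$. If $g$ is a function of $X$, we write $\E_x(g)$ for its average when $X=\chi_d$ and $d$ runs over $\D$. We write $\PP_x$ for the corresponding proportions.

\begin{lemma}\label{period}
Let $q$ be square-free, and let $g$ be any complex function of the values $X(p)$ with $p\mid q$. Then
\[
\E_x(g)=\E(g)+O\big((q/x)^{1/2}\max|g|\big).
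\]
\end{lemma}

\begin{proof}
Suppose that $|g|\le1$. An integer $d\ne1$ is a fundamental discriminant exactly when $d\equiv1,5,8,9,12$ or $13\pmod{16}$ and no square of an odd prime divides $d$. For $m$ in these six classes let $f(m)$ be the value of $g$ at $X(p)=(\frac mp)$, and put $f(m)=0$ otherwise. The function $m\mapsto f(l^2m)$ has period $16q$. Calling its mean $f_l$, we have
\begin{equation}\label{sieve}
\sum_{0<|m|\le x/l^2}f(l^2m)=\frac{2x}{l^2}f_l+O\Big(\min\Big(q,\frac x{l^2}\Big)\Big).
\end{equation}
Multiply by $\mu(l)$ and sum over odd $l$ to get
\[
\sum_{d\in\D}f(d)=c(g)x+O(\sqrt{qx}),\qquad c(g)=2\sum_{l\text{ odd}}\frac{\mu(l)f_l}{l^2}.
\]
If $g=\prod_pg_p(X(p))$, with $g_p=1$ for $p\nmid q$, the last series factors by the Chinese remainder theorem. The factor at $2$ is $\frac38\E(g_2)$, and the factor at an odd prime is
\[
\frac{p-1}{2p}\big(g_p(1)+g_p(-1)\big)+\Big(\frac1p-\frac1{p^2}\Big)g_p(0)=\Big(1-\frac1{p^2}\Big)\E(g_p).
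\]
Thus $c(g)=\frac6{\pi^2}\E(g)$ for products, and by linearity for all $g$. The case $g=1$ gives $|\D|=\frac6{\pi^2}x+O(\sqrt x)$, and we divide by this.
\end{proof}

From now on $z=(\log x)^{100}$.

\begin{lemma}\label{short}
With $O(x^{3/4})$ exceptions, every $d\in\D$ satisfies
\begin{equation}\label{euler}
L(1,\chi_d)=\prod_{p\le z}\Big(1-\frac{\chi_d(p)}p\Big)^{-1}\Big(1+O\Big(\frac1{(\log x)^5}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $d\ne d'$ then $\chi_d\chi_{d'}$ is a non-principal character modulo $|dd'|$, so its partial sums are at most $x^2$ in size. Since $|\D|\le x$, the Gram matrix of the vectors $(\chi_d(m))_{m\le H}$ has absolute row sums, and therefore eigenvalues, at most $H+x^3$. Hence for real $a_m$
\begin{equation}\label{mean}
\sum_{d\in\D}\Big(\sum_{m\le H}a_m\chi_d(m)\Big)^2\le(H+x^3)\sum_{m\le H}a_m^2 .
\end{equation}

Put $P=\prod_{p\le z}p\le4^z$. The restriction of $\chi_d$ to the integers coprime to $P$ is a non-principal character of modulus at most $x4^z$. By partial summation,
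\[
L(1,\chi_d)\prod_{p\le z}\Big(1-\frac{\chi_d(p)}p\Big)=1+\sum_KB_K(d)+O\Big(\frac1x\Big),\qquad
B_K(d)=\sum_{\substack{K<n\le2K\\(n,P)=1}}\frac{\chi_d(n)}n,
\]
where $K$ runs over the $O(z)$ numbers $z,2z,4z,\dots$ not exceeding $x^24^z$.

Given $K$, let $h$ be the least positive integer with $K^h\ge x^3$. Then $h=o(\log x)$, and either $h=1$ or $K^h\le K^{2(h-1)}<x^6$. Write $B_K(d)^h=\sum r(m)\chi_d(m)/m$, where $K^h<m\le(2K)^h$ and $\sum r(m)\le(2K)^h$. Each prime factor of $m$ must be placed in one of $h$ factors, so $r(m)\le h^{\Omega(m)}$, where $\Omega$ counts prime factors with multiplicity. If $r(m)\ne0$ then all these primes exceed $z\ge h^{100}$, and therefore
\[
r(m)\le m^{1/100}.
\]
As $r(m)\le1$ when $h=1$, we have $\max r(m)\le x^{6/100+o(1)}$ in every case. Now \eqref{mean} gives
\[
\sum_{d\in\D}B_K(d)^{2h}\le2(2K)^h\cdot\frac{(2K)^h\max r(m)}{K^{2h}}=2\cdot4^h\max r(m)\ll x^{1/10}.
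\]
Since $\min(K,x)^h\le x^6$, it follows that $|B_K(d)|\le\min(K,x)^{-1/20}$ with $O(x^{7/10})$ exceptions. Discard these for every $K$, which removes $O(zx^{7/10})$ discriminants. For the others,
\[
\sum_K|B_K(d)|\ll z^{-1/20}+zx^{-1/20}\ll(\log x)^{-5}.\qedhere
\]
\end{proof}

\section{The random Euler product and its tilts}

\noindent To treat the two tails together, fix a sign $\eps=\pm1$ and put
\[
Y_p=-\eps\log\Big(1-\frac{X(p)}p\Big)=\eps\frac{X(p)}p+O\Big(\frac1{p^2}\Big),\qquad Y=\eps\log L(1,X).
\]
Let $t=\gamma_\eps+\log\tau$, where $\gamma_1=\gamma$ and $\gamma_{-1}=\gamma-\log\zeta(2)$. Then $F(\tau)=\PP(Y>t)$ is $\Phi(\tau)$ or $\Psi(\tau)$ according to the sign, and $F_x(\tau)=\PP_x(Y>t)$ is $\Phi_x(\tau)$ or $\Psi_x(\tau)$. In the model $Y=\sum Y_p$ almost surely. By symmetry
\begin{equation}\label{local}
\E(e^{sY_p})=1+O\big((1+|s|^2)/p^2\big)\qquad(p>|s|),
\end{equation}
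so that $M(s)=\E(e^{sY})=\prod_p\E(e^{sY_p})$ is entire. The variable $Y_p$ is largest when $X(p)=\eps$, an event of probability at least $\frac13$. By the prime number theorem,
\begin{equation}\label{pnt}
\sum_{p\le w}\max Y_p=\gamma_\eps+\log_2w+o\Big(\frac1{\log w}\Big),\qquad \sum_{p>w}\frac1{p^2}\sim\frac1{w\log w}.
\end{equation}
We begin with a crude lower bound of the kind given in \cite{MV}.

\begin{lemma}\label{crude}
For large $\tau$ we have $F(\tau)\ge\exp(-3e^\tau/\tau)$.
\end{lemma}

\begin{proof}
Let $w=2e^\tau$. With probability at least $\frac12\cdot3^{-\pi(w)}$ we have both $X(p)=\eps$ for all $p\le w$ and $\eps\sum_{p>w}X(p)/p\ge0$. In that event $Y\ge t+(\log2+o(1))/\tau>t$ by \eqref{pnt}. The lemma follows since $2\log3<3$.
\end{proof}

For $k\ge0$ let $\PP^{(k)}$ be the probability measure with density $e^{kY}/M(k)$ relative to $\PP$, and let $\E^{(k)}$ be its expectation. We shall use the weight
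\[
\psi(u)=\mathbf 1_{u>t}\,e^{-k(u-t)}.
\]

\begin{proposition}\label{tilt}
Under $\PP$ the variable $Y$ has a bounded density. Further, there is a constant $\tau_0$ such that for each $\tau\ge\tau_0$ we can find $k$, with $1\le k\le9e^\tau$, having the following property. Under $\PP^{(k)}$ the variable $Y$ has mean $t$, variance at most $1$, and a density whose supremum $D$ satisfies
\[
1\le D\le2k\,\E^{(k)}(\psi(Y)).
\]
\end{proposition}

\begin{proof}
Under $\PP^{(k)}$ the $X(p)$ remain independent, their probabilities being reweighted by $e^{kY_p}$. Any two of the three values of $Y_p$ differ by at least $1/(2p)$ and at most $3/p$. Consequently
\begin{equation}\label{probs}
\PP^{(k)}(X(p)\ne\eps)\le2e^{-k/(2p)}\quad\text{for all }p,\qquad
\PP^{(k)}(X(p)=a)\gg1\quad\text{for }p>k,\ a=\pm1.
\end{equation}
Let $\xi$ be real and $w=\max(2,k,|\xi|)$. Below, $c$ denotes various positive constants. For $p>w$ the second estimate gives
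\[
|\E^{(k)}(e^{i\xi Y_p})|^2\le1-c\Big(1-\cos\Big(\xi\log\frac{p+1}{p-1}\Big)\Big)\le\exp(-c\xi^2/p^2),
\]
and so
\begin{equation}\label{decay}
|\E^{(k)}(e^{i\xi Y})|\le\exp\big(-c\xi^2/(w\log w)\big).
\end{equation}
This is integrable in $\xi$, so $Y$ has a bounded continuous density for every $k\ge0$.

Now let $k\to\infty$, and let $m(k)$ and $\sigma^2$ be the mean and variance of $Y$ under $\PP^{(k)}$. For $j=2,3$ the first estimate in \eqref{probs} gives
\[
\sum_p\E^{(k)}\big|Y_p-\E^{(k)}Y_p\big|^j\ll\sum_p\frac{e^{-k/(2p)}}{p^j}\ll\sum_p\frac1{\max(p,k)^j}\ll\frac{k^{1-j}}{\log k}.
\]
The second gives $\sigma^2\gg\sum_{p>k}p^{-2}$. Thus $\sigma^2\asymp1/(k\log k)$, and the sum of the third moments is $o(\sigma^3)$. By Lyapunov's theorem, which extends to infinite sums by truncation, the characteristic function of $(Y-m(k))/\sigma$ tends to $e^{-\xi^2/2}$. By \eqref{decay} it is dominated by $\exp(-c\min(\xi^2,|\xi|^{1/2}))$. Fourier inversion now shows that the density $\rho_k$ of $(Y-m(k))/\sigma$ tends uniformly to the standard normal density. Therefore $D\sim1/(\sigma\sqrt{2\pi})\to\infty$. Moreover $k\sigma\to\infty$, so if $t=m(k)$ then
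\[
k\,\E^{(k)}(\psi(Y))=\frac1\sigma\int_0^\infty e^{-v}\rho_k\Big(\frac v{k\sigma}\Big)\,dv\sim\frac1{\sigma\sqrt{2\pi}}\sim D.
\]

It remains to solve $m(k)=t$ and to bound $k$. The function $\log M(k)$ is convex, vanishes at $0$ and has derivative $m(k)$. Hence $m$ is continuous and increasing, and $M(k)\le e^{km(k)}$. If $m$ were bounded then $Y$ would be bounded above, contrary to Lemma \ref{crude}. So for large $\tau$ there is a solution $k$, and it tends to infinity with $\tau$. By Lemma \ref{crude} and Markov's inequality,
\[
\exp\Big(-\frac{3e^{\tau+1}}{\tau+1}\Big)\le F(\tau+1)\le M(k)e^{-kt}\Big(1+\frac1\tau\Big)^{-k}\le\exp\Big(-\frac k{\tau+1}\Big).
\]
Thus $k\le3e^{\tau+1}\le9e^\tau$.
\end{proof}

\section{Complex moments: Proof of Theorem \ref{T2}}

\noindent Put
\[
y=\frac{\log x}{10},\qquad T=\frac{\log x}{2000},\qquad\eta=\frac1{\log_2x},\qquad N=2\lceil\eta T\rceil\sim\frac{\log x}{1000\log_2x}.
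\]
Note that $\eta^{-N}$, $e^{O(N)}$ and $3^{\pi(y)}$ are all $x^{o(1)}$. Define
\[
U=\sum_{p\le y}Y_p,\qquad V=\sum_{y<p\le z}Y_p,
\]
and let $\G$ consist of those $d\in\D$ which satisfy \eqref{euler} and have $|V|\le\eta$. This set does not depend on $\eps$. On it we have $Y=U+V+O((\log x)^{-5})\ll\log_3x$.

Let $|s|\le2T$, so that $|s|\eta\le N$, and write $k=\operatorname{Re}s$ and $A=\E(e^{kU})$. By Jensen's inequality $M(k)/A\ge\exp(k\sum_{p>y}\E Y_p)=\exp(O(|k|/y))$, so that $A\ll M(k)$.

We first record the moments of $V$. Khintchine's inequality, applied after conditioning on the $|X(p)|$, states that $\E|\sum a_pX(p)|^j\le(j\sum a_p^2)^{j/2}$ for real $a_p$ and $j\ge2$. We have $V=\eps\sum_{y<p\le z}X(p)/p+O(1/y)$, and $N\sum_{p>y}p^{-2}\sim(\eta/10)^2$ by \eqref{pnt}. Since $\frac1{10}<e^{-2}$, it follows that
\begin{equation}\label{khin}
\E|V/\eta|^j\le\big(e^{-2}\sqrt{j/N}\big)^j\qquad(j\ge N).
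\end{equation}

Next let $0\le j\le N$, and expand $e^{sU}V^j$ into terms $e^{sU}Y_{p_1}\cdots Y_{p_j}$. Each term depends on primes whose product is at most $4^yz^N\le x^{1/4}$. Also $|e^{sU}|\le3^{\pi(y)}A$ everywhere, because each $e^{kY_p}$ attains its maximum with probability at least $\frac13$. Finally $\sum_{y<p\le z}\max|Y_p|\ll1$. Applying Lemma \ref{period} to each term, we obtain
\begin{equation}\label{transfer}
\E_x(e^{sU}V^j)=\E(e^{sU}V^j)+O(x^{-1/4}A)\qquad(0\le j\le N).
\end{equation}
In the model $U$ and $V$ are independent, so \eqref{khin} and \eqref{transfer} give
\begin{equation}\label{top}
\E_x\big(e^{kU}(V/\eta)^N\big)\ll e^{-2N}A.
\end{equation}
As $N$ is even, the case $k=0$ shows that $\PP_x(|V|>\eta)\ll e^{-2N}$. Together with Lemma \ref{short}, this gives the stated bound for $\D\setminus\G$.

Now let $Q(v)=\sum_{j<N}(sv)^j/j!$. For every real $v$ we have
\begin{equation}\label{key}
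\big|\mathbf 1_{|v|\le\eta}\,e^{sv}-Q(v)\big|\le e^{|s|\eta}(v/\eta)^N\le e^N(v/\eta)^N .
\end{equation}
Indeed the left side is at most $\sum(|s|\eta)^j|v/\eta|^j/j!$, summed over $j\ge N$ if $|v|\le\eta$ and over $j<N$ if $|v|>\eta$. In both cases $|v/\eta|^j\le(v/\eta)^N$.

Take $v=V$ in \eqref{key}, multiply by $|e^{sU}|=e^{kU}$, and average using \eqref{top}. Then apply \eqref{transfer}, noting that the coefficients of $Q$ have total size at most $e^{|s|}\le x^{1/1000}$. This gives
\[
\E_x\big(\mathbf 1_{|V|\le\eta}\,e^{s(U+V)}\big)=\E_x\big(e^{sU}Q(V)\big)+O(e^{-N}A)=\E\big(e^{sU}Q(V)\big)+O(e^{-N}A).
\]
On the left, the exceptions to \eqref{euler} contribute $\ll x^{-1/4}3^{\pi(y)}e^NA\ll e^{-N}A$. On the right we may replace $Q(V)$ by $e^{sV}$, because $U$ and $V$ are independent and, by \eqref{khin} and $j!\ge(j/e)^j$,
\[
\E|e^{sV}-Q(V)|\le\sum_{j\ge N}\frac{N^j}{j!}\big(e^{-2}\sqrt{j/N}\big)^j\le\sum_{j\ge N}e^{-j}\ll e^{-N}.
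\]
Also $\E(e^{s(U+V)})=M(s)(1+O(T^2/z))$ by \eqref{local}. Since $|M(s)|\le M(k)$ and $A\ll M(k)$, we arrive at
\[
\E_x\big(\mathbf 1_\G\,e^{s(U+V)}\big)=M(s)+O\big(M(k)(\log x)^{-4}\big).
\]
Lastly, on $\G$ we have $e^{sY}=e^{s(U+V)}+O(e^{k(U+V)}(\log x)^{-4})$. Using the preceding formula at $s$ and at $k$, we conclude that
\begin{equation}\label{moments}
M_x(s):=\E_x(\mathbf 1_\G\,e^{sY})=M(s)+O\big(M(\operatorname{Re}s)(\log x)^{-4}\big)\qquad(|s|\le2T).
\end{equation}
This holds for both signs $\eps$, and with $\eps=1$ it is Theorem \ref{T2}.\qed

\section{The two tails: Proof of Theorem \ref{T1}}

\noindent We use Esseen's inequality \cite[\S XVI.3]{F} in the following form. If $\mu$ and $\nu$ are probability measures on $\mathbb R$ with characteristic functions $\hat\mu$ and $\hat\nu$, and $\mu$ has a density bounded by $D$, then for every interval $I$
\begin{equation}\label{esseen}
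|\nu(I)-\mu(I)|\le\frac2\pi\int_{-T}^T\frac{|\hat\nu(\xi)-\hat\mu(\xi)|}{|\xi|}\,d\xi+\frac{48D}{\pi T}.
\end{equation}

Let $0<\tau\le\log_2x-15$. If $\tau\ge\tau_0$, take $k$ and $D$ from Proposition \ref{tilt}, and note that $k\le9e^{-15}\log x\le T$. If $\tau<\tau_0$, take $k=0$ and let $D\ge1$ be a constant bounding the density of $Y$. Let $\mu$ be the law of $Y$ under $\PP^{(k)}$. Let $\nu$ be the law of $Y$ when $d$ is drawn from $\G$ with probability proportional to $e^{kY}$. Undoing the weights, we have
\begin{equation}\label{untilt}
F(\tau)=M(k)e^{-kt}\int\psi\,d\mu,\qquad \PP_x(d\in\G,\ Y>t)=M_x(k)e^{-kt}\int\psi\,d\nu .
\end{equation}

For $|\xi|\le T$, formula \eqref{moments} gives
\[
\hat\nu(\xi)-\hat\mu(\xi)=\frac{M_x(k+i\xi)}{M_x(k)}-\frac{M(k+i\xi)}{M(k)}\ll\frac1{(\log x)^4}.
\]
This difference is also $\ll|\xi|\log x$, since both measures have first absolute moment $O(\log x)$. So the integral in \eqref{esseen} is $O((\log x)^{-3})$, and $|\nu(I)-\mu(I)|\le16D/T$ for every interval $I$. Now $0\le\psi\le1$, and the sets $\{\psi>\lambda\}$ are intervals. Integrating over $0<\lambda<1$ we get
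\[
\Big|\int\psi\,d\nu-\int\psi\,d\mu\Big|\le\frac{16D}T .
\]

By Lemma \ref{crude} we have $F(\tau)\ge F(\log_2x-15)\ge e^{-N}$. Hence the discriminants outside $\G$ contribute $O(e^{-2N})=O(e^{-N}F(\tau))$ to $F_x(\tau)$. Dividing the two formulae in \eqref{untilt}, we therefore find that
\[
\frac{F_x(\tau)}{F(\tau)}=(1+\theta)\Big(1+O\Big(\frac1{(\log x)^4}\Big)\Big)+O(e^{-N}),\qquad\text{where }|\theta|\le\frac{16D}{T\int\psi\,d\mu}.
\]
If $\tau<\tau_0$ then $\int\psi\,d\mu=F(\tau)\ge F(\tau_0)\gg1$, and the ratio is $1+O(1/\log x)$. If $\tau\ge\tau_0$ then $|\theta|\le32k/T$ by Proposition \ref{tilt}, and so
\[
\Big|\frac{F_x(\tau)}{F(\tau)}-1\Big|\le\frac{33k}T\le10^6\frac{e^\tau}{\log x}\le10^6e^{-15}<\frac12 .
\]
This proves both assertions of Theorem \ref{T1}, for both tails.\qed

\section{The conjecture of Montgomery and Vaughan: Proof of the Corollary}

\noindent We must estimate the proportion of $d\in\D$ with $Y\ge\gamma_\eps+\log_3|d|$.

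For the upper bound take $\tau=\log_2x-15$. Since $\log_2|d|>\tau$ when $|d|\ge\sqrt x$, Theorem \ref{T1} shows that the proportion is $\ll F(\tau)+x^{-1/2}$. With $w=e^\tau/2$, we see from \eqref{pnt} that $Y>t$ forces $\eps\sum_{p>w}X(p)/p\ge1/(2\tau)$. By Khintchine's inequality with $j=w/(100\tau)$, this event has probability at most $(\frac15+o(1))^j$. As $j\gg\log x/\log_2x$, the upper bound follows.

For the lower bound we sharpen Lemma \ref{period} for products $g=\prod_{p\mid q}g_p(X(p))$ with $|g_p|\le1$, by the argument of P\'olya and Vinogradov. For odd $p$, the function $m\mapsto g_p((\frac{l^2m}p))$ is a linear combination of $1$, $(\frac mp)$ and $\mathbf 1_{p\mid m}$, with coefficients of size at most $1$, $1$ and $2$. Gauss sums have modulus $\sqrt p$, so its Fourier coefficients at non-zero frequencies are at most $3/\sqrt p$ in size. Hence the Fourier coefficient of $m\mapsto f(l^2m)$ at a reduced fraction $a/r$, with $r\mid16q$, is $\ll3^{\omega(r)}r^{-1/2}$, where $\omega$ counts distinct prime factors. Summing geometric series, we may replace $q$ in \eqref{sieve} by
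\[
\sum_{r\mid16q}3^{\omega(r)}r^{1/2}\log2r\ll q^{3/5}.
\]
Thus $\E_x(g)=\E(g)+O(q^{3/10}x^{-1/2})$ for such $g$.

Now take $w=\frac32\log x$. Let $W$ be the indicator of the event that $X(p)=\eps$ for all $p\le w$, and let $S=\sum_{w<p\le z}Y_p$. Then $\E(W)\ge3^{-\pi(w)}=x^{o(1)}$ and $\E(S^2)\ll1/w$. The function $W$ is a product as above, and $WS^2$ is a sum of at most $z^2$ such products, all with $q\le x^{3/2+o(1)}$. The total error in either average is at most $x^{-1/20+o(1)}$, so
\[
\E_x(W)\sim\E(W),\qquad\E_x(WS^2)\ll\E(W)/w.
\]
By Chebyshev's inequality and Lemma \ref{short}, a proportion at least $\frac12\cdot3^{-\pi(w)}$ of the $d\in\D$ have $W=1$ and $|S|\le w^{-1/3}$, and satisfy \eqref{euler}. For these $d$, by \eqref{pnt},
\[
Y=\gamma_\eps+\log_3x+\frac{\log(3/2)+o(1)}{\log_2x}>\gamma_\eps+\log_3|d|.
\]
Since $\pi(w)\ll\log x/\log_2x$, the lower bound follows.\qed

\end{document}
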